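\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{quest}[equation]{Question}
\theoremstyle{remark}
\newtheorem*{clm}{Claim}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\MAX}{MAX}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\X}{(X,o)}
\newcommand{\zmi}{Z_{\rm min}}
\newcommand{\zma}{Z_{\rm max}}

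\title[The maximal geometric genus and the path bound]{The gap between the maximal geometric genus and its topological upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix the resolution graph $\Gamma$ of a non-rational normal surface singularity with rational homology sphere link. N\'emethi and Okuma found a graph on which the largest geometric genus $\MAX(\Gamma)$ misses the topological upper bound $\Path(\Gamma)$ by one. We prove that for every $\Gamma$ the gap is at most $2(p_a-1)+(p_f-1)$, where $p_a$ and $p_f$ are the arithmetic and the fundamental genus. Equality holds on a two-parameter family of integral homology spheres, on which no Gorenstein structure has maximal geometric genus. In particular, $\Path(\Gamma)<4\MAX(\Gamma)$ always holds. For Kodaira graphs we replace $4$ by the optimal constant $3$.
\end{abstract}

\maketitle

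\section{Introduction}

Let $\Gamma$ be the graph of a good resolution $\tX\to X$ of a normal complex surface singularity $\X$. Throughout the article $\Gamma$ is a tree of rational curves $E_v$ (that is, the link is a rational homology sphere), and $\X$ is not rational. The geometric genus $p_g$ depends on the analytic structure. We write $\MAX(\Gamma)$ for its largest value among the structures supported by $\Gamma$.

Let $K$ be the canonical class, $\zmi$ the Artin cycle and $\zma$ the maximal ideal cycle. For a cycle $l$ set $\chi(l)=-l(l+K)/2$. The fundamental genus and the arithmetic genus are
\[
p_f=1-\chi(\zmi),\qquad p_a=1-\min_{l>0}\chi(l).
\]
A \emph{path} $\gamma$ is a finite sequence of cycles with steps $l\to l+E_v$. Let $S(\gamma)$ be the sum of $\max\{0,lE_v-1\}$ over its steps, and let $\Path(l)$ be the minimum of $S(\gamma)$ over the paths from $0$ to $l$. This number is independent of $l$ for $l$ large, and then it is denoted by $\Path(\Gamma)$ (see Lemma \ref{l:Z0} for the comparison with \cite{NO}). By \cite{Wa,Nlat} one has
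\begin{equation}\label{eq:chain}
1\le p_f\le p_a\le p_g\le \MAX(\Gamma)\le \Path(\Gamma).
\end{equation}

The lower bound is well understood. Nagy and N\'emethi \cite{NN} proved that $p_g=p_a$ for a generic analytic structure, and Nagy \cite{Nagy} proved that the values of $p_g$ fill an interval. The upper bound is attained on star-shaped graphs, on numerically Gorenstein elliptic graphs, and on the graphs of superisolated and of Newton nondegenerate hypersurface singularities; see \cite{NS} and the list in \cite{NO}.

It is not attained in general. N\'emethi and Okuma \cite{NO} analysed a graph from \cite{Nlat} with $\zmi^2=-1$, for which $\MAX(\Gamma)=3$ and $\Path(\Gamma)=4$. On that graph $p_g=3$ is realized both by a Gorenstein structure with $\zma>\zmi$ and by a non-Gorenstein one with $\zma=\zmi$. Stevens \cite{St} explained the example by means of theta characteristics. Okuma \cite{Ok} studied the relation between $\zma=\zmi$ and the maximality of $p_g$ on star-shaped graphs with central curve of arbitrary genus. This leads to the following.

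\begin{quest}
How far can $\MAX(\Gamma)$ be from $\Path(\Gamma)$? Does $\zma=\zmi$ force $p_g$ to be large? If $\Gamma$ is numerically Gorenstein, is $\MAX(\Gamma)$ attained by some Gorenstein structure?
\end{quest}

Our main result bounds the gap on every graph. Recall that every $\Gamma$ supports a structure with $\zma=\zmi$ (see Section \ref{s:min}).

\begin{thm}\label{t:main}
If $\zma=\zmi$, then
\[
\Path(\Gamma)\le p_g\X+2(p_a-1)+(p_f-1).
\]
Consequently, for every $\Gamma$,
\begin{equation}\label{eq:gap}
\Path(\Gamma)-\MAX(\Gamma)\le 2(p_a-1)+(p_f-1),
\end{equation}
and $\Path(\Gamma)\le 4\MAX(\Gamma)-3$.
\end{thm}

We call $\Gamma$ a \emph{Kodaira graph} if every $E_v$ with $\zmi E_v<0$ has coefficient $1$ in $\zmi$ (cf. \cite{Ka}). Any graph with $\zmi^2=-1$ has this property.

\begin{thm}\label{t:kod}
If $\Gamma$ is a Kodaira graph and $\zma=\zmi$, then
\[
\Path(\Gamma)\le 2p_g\X+p_a-1.
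\]
Hence $\Path(\Gamma)<3\MAX(\Gamma)$ for every Kodaira graph.
\end{thm}

Both \eqref{eq:gap} and the constant $3$ are optimal. For coprime integers $2\le a<b$, let $0<\alpha<a$ and $0<\beta<b$ be the solution of $\alpha b+\beta a=ab-1$. Let $\Gamma_{a,b}$ be the graph of Figure \ref{fig}. The two legs on the right are given by the Hirzebruch--Jung continued fractions of $a/\alpha$ and $b/\beta$.

\begin{figure}[ht]
\begin{picture}(260,75)(0,0)
\put(20,45){\circle*{4}}\put(65,45){\circle*{4}}\put(110,45){\circle*{4}}
\put(65,15){\circle*{4}}
\put(20,45){\line(1,0){90}}\put(65,45){\line(0,-1){30}}
\put(20,55){\makebox(0,0){$-3$}}\put(20,35){\makebox(0,0){$E_1$}}
\put(65,55){\makebox(0,0){$-1$}}\put(75,35){\makebox(0,0){$E_3$}}
\put(108,55){\makebox(0,0){$-7$}}\put(108,35){\makebox(0,0){$E_0$}}
\put(52,15){\makebox(0,0){$-2$}}\put(78,15){\makebox(0,0){$E_2$}}
\put(110,45){\line(2,1){40}}\put(110,45){\line(2,-1){40}}
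\put(150,65){\circle*{4}}\put(210,65){\circle*{4}}
\put(150,25){\circle*{4}}\put(210,25){\circle*{4}}
\put(150,65){\line(1,0){18}}\put(192,65){\line(1,0){18}}
\put(150,25){\line(1,0){18}}\put(192,25){\line(1,0){18}}
\put(181,65){\makebox(0,0){$\cdots$}}\put(181,25){\makebox(0,0){$\cdots$}}
\put(235,65){\makebox(0,0){$a/\alpha$}}\put(235,25){\makebox(0,0){$b/\beta$}}
\end{picture}
\caption{The graph $\Gamma_{a,b}$}\label{fig}
\end{figure}

\begin{thm}\label{t:ex}
The link of $\Gamma_{a,b}$ is an integral homology sphere, and $\zmi^2=-1$. With $\delta=(a-1)(b-1)/2$ one has
\[
\begin{array}{c|c|c|c|c}
\hline
p_f & p_a & \MAX & \Path & p_g \text{ of any Gorenstein structure}\\
\hline
a & \delta+1 & \delta+b & \delta+ab & \le \delta+a\\
\hline
\end{array}
\]
In particular:

-- \ equality holds in \eqref{eq:gap}, both sides being $(a-1)b$;

-- \ $\Path(\Gamma_{a,b})/\MAX(\Gamma_{a,b})$ tends to $3$ as $a\to\infty$;

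-- \ no Gorenstein structure has maximal $p_g$, and the deficit is at least $b-a$.
\end{thm}

Gorenstein structures on $\Gamma_{a,b}$ do exist, by \cite{PP}. The smallest member $\Gamma_{2,3}$ has six vertices, $\MAX=4$ and $\Path=7$.

The constant $3$ is also the asymptotic answer whenever $\zmi^2$ stays bounded.

\begin{cor}
For every $\Gamma$ one has $\Path(\Gamma)<3\MAX(\Gamma)+\sqrt{2\,|\zmi^2|\MAX(\Gamma)}$.
\end{cor}

Indeed, set $u=|\zmi^2|$. The inequality $\chi(k\zmi)\ge 1-p_a$ reads as $p_f-1\le (p_a-1)/k+(k-1)u/2$. Taking the smallest positive integer $k\ge\sqrt{2(p_a-1)/u}$ we get $p_f-1\le\sqrt{2u(p_a-1)}$. Now apply \eqref{eq:gap} and \eqref{eq:chain}.

\begin{rem}
(1) By the above, the supremum of $\Path(\Gamma)/\MAX(\Gamma)$ is exactly $3$ over Kodaira graphs, and it lies between $3$ and $4$ over all graphs. We expect that it is $3$ in general, but we have not proved this.

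(2) For $p_a=1$, Theorem \ref{t:main} says that $\zma=\zmi$ implies $p_g=\Path(\Gamma)$. For numerically Gorenstein elliptic graphs compare \cite{Nell,Oell}.

(3) We use Konno's decomposition of a cycle into chain-connected components \cite{Ko}. He applied it to the canonical cycle in order to bound $p_g$ from above, while here it also yields a lower bound. For chains of mutually orthogonal cycles (Yau sequences), which appear in Section \ref{s:mark}, see \cite{KoY}. Lemma \ref{l:cut} is a variant of the maximum cut estimates of Poljak--Turz\'\i k \cite{PT} and Gutin--Yeo \cite{GY}. In Section \ref{s:ex} we use the filtration of Tomari--Watanabe \cite{TW}. As in \cite{St}, the obstruction there lies in the Picard group of a cuspidal curve.
\end{rem}

\section{Preliminary}\label{s:pre}

For a cycle $l$, we denote by $l_v$ the coefficient of $E_v$ and by $|l|$ the set of vertices of its support. A divisor $D$ is \emph{nef on} $l$ if $DE_v\ge0$ for all $v\in|l|$, and \emph{anti-nef on} $l$ if $-D$ is nef on $l$. A relation between cycles holds \emph{near} $l$ if it holds at the vertices of $|l|$ and at their neighbours. We write $t_+=\max\{0,t\}$.

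A step $l\to l+E_v$ has \emph{product} $lE_v$, \emph{descent} $(lE_v-1)_+$ and \emph{ascent} $(1-lE_v)_+$. Since $\chi(l+E_v)-\chi(l)=1-lE_v$, any path $\gamma$ from $0$ to $l$ satisfies
\begin{equation}\label{eq:asc}
S(\gamma)=(\text{total ascent of }\gamma)-\chi(l).
\end{equation}
Taking the minimum of a path with a fixed cycle does not increase the products of the surviving steps. Hence $\Path(l)\le\Path(l')$ whenever $0\le l\le l'$.

\begin{lem}\label{l:Z0}
There is a largest cycle $Z_0\ge0$ such that $K+Z_0$ is nef on $Z_0$. For every $l\ge Z_0$ one has $\Path(l)=\Path(Z_0)$ and $\chi(l)\ge\chi(Z_0)$. If the canonical cycle $Z_K\equiv-K$ is effective, then $Z_0\le Z_K$.
\end{lem}

Thus $\Path(\Gamma)=\Path(Z_0)$, and for $Z_K\geq 0$ this is the number $\min_{l\ge\lfloor Z_K\rfloor}\Path(l)$ of \cite{NO}.

\begin{proof}
By adjunction, the condition on $l$ means that $(l-E_v)E_v\ge2$ for all $v\in|l|$. It is preserved under taking maxima. It implies $\chi(l)\le0$, so it holds for finitely many $l$ only. Hence $Z_0$ exists.

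If $l>Z_0$, then $(l-E_v)E_v\le1$ for some $v\in|l|$, and such a vertex satisfies $l_v>(Z_0)_v$. By induction there is a path from $Z_0$ to $l$ without descent, which gives the second assertion.

Finally, write $Z_0-Z_K=l'-l''$ with $l',l''$ effective and without common component. If $Z_K\ge0$ then $|l'|\subset|Z_0|$. Hence $0\le l'(l'-l'')\le l'^2$, and $l'=0$.
\end{proof}

A cycle $P>0$ is \emph{chain-connected} if for every $0<l<P$ there is $v\in|P-l|$ with $lE_v>0$. The cycles $E_v$ and $\zmi$ are chain-connected. If $P$ is chain-connected and $PE_v>0$, then so is $P+E_v$; see \cite{Ko}.

A chain-connected $P$ is reached from $0$ by a \emph{Laufer path}, in which every step but the first has positive product. The first step of any path from $0$ has ascent $1$. So \eqref{eq:asc} gives
\begin{equation}\label{eq:pP}
\Path(P)=p(P),\qquad\text{where } p(P):=1-\chi(P).
\end{equation}
In particular $\Path(\zmi)=p_f\ge1$, and so $Z_0>0$.

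\begin{lem}\label{l:cc}
Let $P$ be chain-connected and $G\ge0$.

(1) If $G$ is anti-nef on $P$, then either $G\ge P$, or $G=0$ near $P$.

(2) If $P_{v_0}=1$ and $GE_v\le0$ for all $v\in|P|\setminus\{v_0\}$, then either $G\ge P$, or $G_{v_0}=0$.
\end{lem}

\begin{proof}
Set $l=\min\{G,P\}$. In (1), if $l=0$ then $G$ vanishes on $|P|$, hence also at the neighbours, being anti-nef. So we may assume $l>0$ in (1), and $G_{v_0}>0$ in (2). In both cases $lE_v\le GE_v\le0$ for all $v\in|P-l|$. Hence $l=P$.
\end{proof}

Let $Z_1$ be a maximal chain-connected cycle with $Z_1\le Z_0$, and set $R=Z_0-Z_1$. By maximality, $Z_1$ is anti-nef on $R$.

\begin{lem}\label{l:root}
$Z_1=\zmi$ near $R$, and $p(Z_1)=p_f$.
\end{lem}

\begin{proof}
By Lemma \ref{l:cc}, $Z_1\le\zmi$. Join them by a path with positive products. It suffices to show that every step has product $1$ and is made at a vertex which is neither in $|R|$ nor adjacent to it.

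Let $l\to l+E_v$ be the first step for which this fails. Then $l=Z_1$ near $R$, so $v\notin|R|$. Therefore $(l+R)E_v\ge2$. The earlier steps, translated by $R$, still have product $1$. Thus $\chi(l+R+E_v)<\chi(Z_0)$, contradicting Lemma \ref{l:Z0}.
\end{proof}

We now decompose $Z_0$ following \cite{Ko}. For each connected component $R'$ of $R$ take a maximal chain-connected cycle $P\le R'$, and call it a child of $Z_1$. It is anti-nef on $R'-P$, hence $|P|=|R'|$. The children of $P$ are obtained in the same way from the components of $R'-P$, and so on.

We get a rooted tree $\cL$ of chain-connected cycles with root $Z_1$ and sum $Z_0$. Its members will be called \emph{layers}. Different layers may coincide as cycles. We write $B\prec P$ if $B$ is a proper ancestor of $P$, and then we say that $P$ is \emph{below} $B$. The construction and Lemma \ref{l:cc} give:

\smallskip
(L1) if $B\prec P$, then $B$ is anti-nef on $P$ and $B\ge P$;

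(L2) if $B$ and $P$ are incomparable, then $B=0$ near $P$.
\smallskip

\noindent In particular, the layers containing a given vertex are totally ordered, and $w(B,P):=-BP\ge0$ for any two different layers. If $w(B,P)=0$ we call them \emph{orthogonal}. Then (L1) implies:

\smallskip
(L3) if $B\prec P$ are orthogonal, then $BE_v=0$ for all $v\in|P|$, so $B$ is orthogonal to all layers below $P$.
\smallskip

Set $\nu(P)=(K+Z_0)P\ge0$. For $\cS\subset\cL$ let $\Sigma\cS$ be the sum of its members and $\cS^c$ its complement. Functions on layers, such as $p$ and $\nu$, are extended to sets of layers by summation. Moreover, $w(\cS)$ is the sum of $w$ over the unordered pairs in $\cS$, and $w(\cS,\cS^c)$ is its sum over $\cS\times\cS^c$. From $K+\Sigma\cS=(K+Z_0)-\Sigma\cS^c$ we get
\begin{equation}\label{eq:cut}
-2\chi(\Sigma\cS)=\nu(\cS)+w(\cS,\cS^c),\qquad
2p(P)=2+\nu(P)+\sum_{B\ne P}w(B,P).
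\end{equation}
Finally, define
\[
\sigma(\cS)=w(\cS,\cS^c)-w(\cS)-w(\cS^c)+\nu(\cS)-\nu(\cS^c).
\]

\begin{lem}\label{l:up}
For any $\cS\subset\cL$ one has $\Path(\Gamma)\le-3\chi(\Sigma\cS)+\#\cL-\sigma(\cS)$.
\end{lem}

\begin{proof}
Go from $0$ to $\Sigma\cS$ by adding the members of $\cS$, ancestors first, each along a Laufer path. Let $x_P$ be the sum of the proper ancestors of $P$ in $\cS$. While $P$ is added, a step at $v$ has ascent at most $-x_PE_v$, except for the first step, which has one more. So the total ascent is at most $w(\cS)+\#\cS$.

Construct the same kind of path from $0$ to $\Sigma\cS^c$, subtract it from $Z_0$ and reverse it. This gives a path from $\Sigma\cS$ to $Z_0$. A step $l\to l+E_v$ becomes $Z_0-l-E_v\to Z_0-l$, whose descent is $((K+Z_0)E_v+1-lE_v)_+$. So the total descent is at most $\nu(\cS^c)+w(\cS^c)+\#\cS^c$. By \eqref{eq:asc},
\[
\Path(Z_0)\le-\chi(\Sigma\cS)+w(\cS)+w(\cS^c)+\nu(\cS^c)+\#\cL.
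\]
By \eqref{eq:cut} this is the assertion.
\end{proof}

\begin{lem}\label{l:low}
If $\cF\subset\cL$ and $B$ is a layer with $\Sigma\cF\le B$, then $p(B)\ge p(\cF)-w(\cF)$.
\end{lem}

\begin{proof}
Take any path from $0$ to $\Sigma\cF$. For $P\in\cF$ let $x_P$ be the sum of its proper ancestors in $\cF$. Let $l\to l+E_v$ be the first step which exceeds $x_P$ at a vertex of $|P|$. By (L2), $l\le x_P$ near $P$, and $l_v=(x_P)_v$. Hence $lE_v\le x_PE_v\le0$, and this step has positive ascent.

Two layers which contain $v$ have different values of $(x_P)_v$, so these steps are distinct. By \eqref{eq:asc} and \eqref{eq:pP},
\[
p(B)\ge\Path(\Sigma\cF)\ge\#\cF-\chi(\Sigma\cF)=p(\cF)-w(\cF).\qedhere
\]
\end{proof}

Let $\cF$ be a set of pairwise orthogonal layers and $G\ge0$. We denote by $\cF[G]$ the set of those $A\in\cF$ for which $G\ge\Sigma\{A'\in\cF: A'\preceq A\}$. Clearly $\Sigma\cF[G]\le G$.

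\begin{lem}\label{l:div}
Assume that $G$ is anti-nef on every member of $\cF\setminus\cF[G]$. Then for every such member $A$ one has $G=\Sigma\cF[G]$ near $A$, and $GA=0$.
\end{lem}

\begin{proof}
For the first assertion we may assume that all the proper ancestors of $A$ in $\cF$ belong to $\cF[G]$. Their sum $y$ equals $\Sigma\cF[G]$ near $A$. The cycle $G-y$ is effective, it is anti-nef on $A$ by (L3), and it is not $\ge A$. So it vanishes near $A$ by Lemma \ref{l:cc}. The second assertion follows from the orthogonality.
\end{proof}

\section{The layers controlled by the fundamental genus}\label{s:mark}

In Lemma \ref{l:up} each layer costs one unit. This unit will be covered by $\sigma$, by a holomorphic function, or by $p_f$. In this section we select the layers responsible for the third possibility.

We define a set $\cA$ of \emph{marked} layers, starting from the root, which is not marked. Once it is decided which of the layers $\preceq P$ are marked, we set
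\[
Y_P=\Sigma\{A\in\cA: A\preceq P\},\qquad G_P=Z_1-Y_P-P.
\]

\begin{defn}
Let $P$ be a layer with parent $Q$. It is \emph{bound} if some marked ancestor is not orthogonal to it. Otherwise, a \emph{witness} of $P$ is a layer $B\prec P$ such that

(a) either $w(B,P)=0$, or $B=Q$ and $w(Q,P)=1$;

(b) $G_B\ge P$;

(c) $B\ge P+Y_Q-Y_B$.

\noindent We mark $P$ if it is not bound and has a witness. In this case we put $\epsilon(P)=0$ if some witness is orthogonal to $P$, and $\epsilon(P)=1$ otherwise. The layers which are neither bound nor marked, including the root, are called \emph{free}.
\end{defn}

The marked layers are pairwise orthogonal. Moreover, $G_P\ge0$ for every $P$. Indeed, $G_{Z_1}=0$. If $P$ is not marked, then $G_P=G_Q+Q-P\ge G_Q$. If $P$ is marked with witness $B$, then $G_P=(G_B-P)+(B-P-Y_Q+Y_B)$.

\begin{lem}\label{l:free}
Let $P$ be a free layer with parent $Q$, and set $D=Z_1-Y_P$.

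(1) If $B\prec P$ is orthogonal to $P$ and satisfies (c), then $G_B=0$ near $P$.

(2) Near $P$, the root and all the marked ancestors of $P$ are integral multiples of $D$. The nearest marked ancestor, if there is one, equals $D$ near $P$.

(3) For every $B\prec P$ there is an integer $k_B\geq 0$ with one of the following properties. Either $B=k_BD$ near $P$; or $B$ satisfies (c), $G_B\le D-P$, and $B=k_BD-G_B$ near $P$.

(4) If $w(Q,P)\le1$, then $G_Q$ vanishes at some vertex of $|P|$.
\end{lem}

\begin{proof}
(1) By (L1) and (L3), $G_B$ is anti-nef on $P$. Since $B$ is not a witness, $G_B\not\ge P$. Apply Lemma \ref{l:cc}(1).

(2) and (3). Apply Lemma \ref{l:div} to $G=B$ and to the set $\cF$ consisting of $P$ and the marked layers strictly between $B$ and $P$. If $P\notin\cF[B]$, then near $P$ the cycle $B$ is a sum of such marked layers. Otherwise (c) holds. Then the identity
\[
B=(Y_Q-Y_B)+D-G_B
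\]
shows that $G_B\le D-P$. If in addition $B$ is marked, then $G_B=0$ near $P$ by (1). Now (2) follows by induction on the marked ancestors, starting with the nearest one, and from $Z_1=D+Y_Q$. Then (3) follows as well.

(4) The parent always satisfies (c), so for $w(Q,P)=0$ we use (1). If $w(Q,P)=1$, then $QE_v=0$ on $|P|$ except at one vertex $v_0$, and $P_{v_0}=1$. Since $G_Q\not\ge P$, Lemma \ref{l:cc}(2) applies.
\end{proof}

\begin{prop}\label{p:budget}
$\sum_{A\in\cA}(p(A)-\epsilon(A))\le p_f-1$.
\end{prop}

\begin{proof}
For $A\in\cA$ let $e(A)$ be the sum of $\epsilon$ over the marked layers $\preceq A$.

\begin{clm}
Let $A\in\cA$. If $\cF\subset\cA$ contains all the marked layers $\preceq A$, and $\Sigma\cF+A\le Z_1$, then $p_f\ge p(\cF)+p(A)-e(A)$.
\end{clm}

This implies the proposition. We may assume $\cA\ne\emptyset$. Take $\cF=\cA$ and a marked $A$ with no marked layer below it. The inequality $\Sigma\cA+A\le Z_1$ follows vertex by vertex from $G_{A'}\ge0$, $A'\in\cA$. Moreover $p(A)\ge1$ by \eqref{eq:cut}.

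We prove the Claim by induction on the number of marked ancestors of $A$. Choose a witness $B$ of $A$ with $w(B,A)=\epsilon(A)$, and choose a marked one if possible. Let $\cF_B$ be the set of members of $\cF$ below $B$, and set $\cF_1=\cF_B[B]$. By (c), $A\in\cF_1$. Put $\cF'=(\cF\setminus\cF_1)\cup\{A\}$. By Lemma \ref{l:div}, $B$ is orthogonal to all the members of $\cF'$ below it, except possibly $A$. Furthermore,
\begin{equation}\label{eq:F'}
\Sigma\cF'+B\le Z_1.
\end{equation}
Indeed, outside $|B|$ and on the supports of the members of $\cF_B\setminus\cF_1$ we have $B=\Sigma\cF_1$, so there the left hand side equals $\Sigma\cF+A$. At the other vertices it equals $Y_B+A+B$, and we use (b).

By Lemma \ref{l:low}, $p(B)\ge p(\cF_1)$. Since $p(\cF)+p(A)=p(\cF')+p(\cF_1)$, it is enough to show that
\begin{equation}\label{eq:goal}
p_f\ge p(\cF')+p(B)-e(A).
\end{equation}
If $B$ is marked, this follows from the Claim for $B$ and $\cF'$. If no layer $\preceq B$ is marked, then $w(\cF'\cup\{B\})=\epsilon(A)$. In this case \eqref{eq:goal} follows from \eqref{eq:F'} and Lemmas \ref{l:low} and \ref{l:root}.

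In the remaining case $B$ is not marked, and it has a nearest marked ancestor $A'$. Then $A'$ satisfies (a) and (c) with respect to $A$, since $A'\geq B$ and $Y_{A'}=Y_B$. By the choice of $B$ it is not a witness, so $G_{A'}\not\geq A$. As $G_{A'}$ is anti-nef on $A$, it vanishes near $A$. Hence the effective cycle $G:=A'-B=G_B-G_{A'}$ satisfies $G\ge A$.

Let $\cF'_{A'}$ be the set of members of $\cF'$ below $A'$, and set $\cF_2=\cF'_{A'}[G]$. Since $A$ has no proper ancestor in $\cF'_{A'}$, we have $A\in\cF_2$. On the other members of $\cF'_{A'}$ the cycle $G$ is numerically trivial, so Lemma \ref{l:div} applies. Put $\cF''=\cF'\setminus\cF_2$. Outside $|A'|$ and on the supports of the members of $\cF'_{A'}\setminus\cF_2$, the cycle $\Sigma\cF''+A'$ equals $\Sigma\cF'+B$. At the other vertices it equals $Y_{A'}+A'$. Thus $\Sigma\cF''+A'\le Z_1$, and by induction
\[
p_f\ge p(\cF'')+p(A')-e(A').
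\]
On the other hand $B+\Sigma\cF_2\le A'$, so Lemma \ref{l:low} gives $p(A')\ge p(B)+p(\cF_2)-\epsilon(A)$. These two inequalities imply \eqref{eq:goal}.
\end{proof}

\section{The case $\zma=\zmi$}\label{s:min}

First we recall why such structures exist. To each $E_v$ attach $-\zmi E_v$ new rational curves of self-intersection $-(\zmi)_v$. The sum of $\zmi$ and all the new curves is numerically trivial on the extended graph. By Winters' existence theorem \cite{Wi} it is a fibre of a proper map from a smooth surface to a disc. Contracting the curves of $\Gamma$, we obtain a singularity with a function whose divisor has exceptional part $\zmi$.

In this section $\X$ is any singularity with graph $\Gamma$ which carries such a function $f$.

\vspace{2mm}
\noindent {\bf I. \ Sections of $\cO_{\Sigma\cS}$.} \
A layer $P$ is \emph{good} if it is the root, or if it is free and $G_Q$ vanishes at some vertex of $|P|$, where $Q$ is its parent. If the parent of a good layer is free, then it is good too. This is because $G_P\ge G_Q$ for every unmarked $P$.

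For each good layer which has good children select one of them. This partitions the good layers into \emph{strings} $P_0\prec\dots\prec P_n$, in which $P_{i+1}$ is the selected child of $P_i$, and the \emph{end} $P_n$ has no good child.

If $P_0$ has marked ancestors, the nearest one $A$ is called the \emph{base} of the string. A layer $B$ \emph{obstructs} the string if $B\prec A$, $B$ is not a witness of $A$, and $w(B,P_n)>0$. Strings without base are not obstructed. Let $\eta(B)$ be the number of strings obstructed by $B$. By Lemma \ref{l:free}(2), $\eta(Z_1)=0$.

The ends of the strings with base $A$ are pairwise incomparable. Otherwise the layers between two of them would be free by (L3), hence good, and the upper end would have a good child. So the sum of these ends is $\le A$. Since $B$ is anti-nef on $A$, we get
\begin{equation}\label{eq:eta}
\eta(B)\le\sum w(B,A),
\end{equation}
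where the sum runs over the marked $A\succ B$ of which $B$ is not a witness. Define
\[
\xi(P)=\begin{cases}1-\eta(P)&\text{if $P$ is good,}\\ -\eta(P)&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{p:sec}
Let $\cS\subset\cL$ and $x=\Sigma\cS$. Then $h^0(\cO_x)\ge\xi(\cS)$. Moreover, $h^0(\cO_x)$ is at least the number of good members of $\cS$ without marked ancestors.
\end{prop}

\begin{proof}
Fix a string $P_0\prec\dots\prec P_n$. Let $m$ be the number of its members in $\cS$, and $m'$ the number of members of $\cS$ which obstruct it. We construct $(m-m')_+$ sections of $\cO_x$, and show that the sections from all the strings are linearly independent. This proves both statements.

Set $D=Z_1-Y_{P_0}$. If $P_n$ is the root, we take the section $1$ (when $m=1$) and any vertex $v\in|Z_1|$. Otherwise let $Q$ be the parent of $P_n$, and fix $v\in|P_n|$ with $(G_Q)_v=0$. For $B\preceq Q$ with $Y_B=Y_Q$ we have $0\le G_B=D-B\le G_Q$, so
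\begin{equation}\label{eq:v}
(G_B)_v=0\quad\text{and}\quad B_v=D_v .
\end{equation}
This applies in particular to $P_0,\dots,P_{n-1}$.

Let $U$ be a small regular neighbourhood of the curves of $|P_0|$. We claim that there is $g\in H^0(\cO_U)$ with $\di(g)\ge D|_U$, whose order along $E_v$ is $D_v$. If the string has no base, take $g=f$ and use Lemma \ref{l:root}.

If it has a base, then Lemmas \ref{l:root} and \ref{l:free}(2) give $\zmi=qD$ near $P_0$ for an integer $q>0$, and $D$ is numerically trivial on $P_0$. So the non-exceptional part of $\di(f)$ misses $U$, and $\di(f)=qD$ on $U$. Since $U$ retracts to a tree of spheres, $\pic(U)$ is an extension of the free group $H^2(U,\Z)$ by the vector space $H^1(\cO_U)$. Hence it has no torsion, and $D|_U$ is principal. This proves the claim.

Let $x'$ be the sum of the members of $\cS$ which are $\prec P_0$, and $x''$ the sum of those which are $\succeq P_0$. Apply Lemma \ref{l:free}(3) to $P_0$, and let $k_0$ be the sum of the integers $k_B$ over the summands $B$ of $x'$. (If $P_0$ is the root, then $x'=0$ and $k_0=0$.) Then $x'\le k_0D$ near $P_0$. As $x=x'+x''$ near $P_0$, each $g^k$ with $k\ge k_0$ defines a global section of the ideal sheaf $\cO_{x''}(-(x-x''))\subset\cO_x$.

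Consider $B\prec P_0$ with $B_v\ne k_BD_v$. We are in the second case of Lemma \ref{l:free}(3), so $0<k_BD_v-B_v=(G_B)_v<D_v$. We check that $B$ obstructs the string.
\begin{itemize}
\item By \eqref{eq:v}, the string has a base $A$, and $B\prec A$.
\item Near $P_0$ we have $G_B\le D-P_0=A-P_0$, so $B$ is not a witness of $A$.
\item $B$ satisfies (c) for $P_0$, hence also for $P_n$. So $w(B,P_n)>0$ by Lemma \ref{l:free}(1).
\end{itemize}
Let $t$ be the coefficient of $E_v$ in $\Sigma\{P\in\cS:P\preceq P_n\}$. If $m\ge1$, we conclude that
\[
x_v\ge t>(k_0-m'+m-1)D_v .
\]
Therefore the sections $g^k$, $k_0\le k<k_0+m-m'$, have distinct orders along $E_v$, all smaller than $t$.

Suppose that there is a non-trivial linear relation among all the sections. Of the strings involved in it, take one whose first member $P_0$ has the least depth in $\cL$, with $v$ and $t$ as above. Let $P_0'$ be the first member of another string involved. If $v\notin|P_0'|$, the sections of that string are zero at the general point of $E_v$. If $v\in|P_0'|$, then $P_0'$ is comparable with $P_n$, hence $P_n\prec P_0'$, and its sections have order at least $t$ along $E_v$. So the term of lowest order along $E_v$ cannot cancel, a contradiction.
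\end{proof}

\noindent {\bf II. \ The choice of $\cS$.} \
A layer is a \emph{top} if it is orthogonal to all its proper ancestors. Two layers belong to the same \emph{cluster} if the nearest top $\preceq$ them is the same. By (L3), layers from different clusters are orthogonal. Hence $\sigma(\cS)=\sum_\cC\sigma_\cC(\cS\cap\cC)$, where $\sigma_\cC$ is defined like $\sigma$, with complements taken in the cluster $\cC$.

If $P$ is not a top, let $P^+$ be its nearest proper ancestor not orthogonal to it, and set $\omega(P)=w(P^+,P)\geq 1$. For a top set $\omega(P)=0$.

\begin{lem}\label{l:cut}
Let $\cC$ be a cluster with top $T$, and let $\zeta\colon\cC\to\Z$ be any function. There is $\cS\subset\cC$ with
\[
2\sigma_\cC(\cS)+2\zeta(\cS)\ge\omega(\cC)+\zeta(\cC).
\]
If $\zeta(T)\ge0$, then one can add $\nu(T)$ to the right hand side.
\end{lem}

\begin{proof}
The edges $(P^+,P)$ form a tree on $\cC$ with root $T$. In this tree two children of the same vertex are orthogonal. Choose $\theta\in\{0,1\}$ at random. Each vertex whose depth in this tree is $\equiv\theta \pmod 2$ forms a star with its children. If $\theta=1$, we regard $T$ as a star by itself. These stars partition $\cC$.

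Independently for each star, put into $\cS$ either its centre or all its leaves, with probability $1/2$ each. A pair from different stars contributes $0$ to the expectation of $\sigma_\cC(\cS)$, and so does $\nu$. An edge $(P^+,P)$ lies in a star with probability $1/2$, and then it contributes $\omega(P)$. Thus $\sigma_\cC(\cS)+\zeta(\cS)$ has expectation $(\omega(\cC)+\zeta(\cC))/2$.

For the last statement, always put $T$ into $\cS$ when $\theta=1$. This raises the expectation by $\nu(T)/2+\zeta(T)/4$.
\end{proof}

For a cluster $\cC$ set $\pi(\cC)=\sum_{A\in\cA\cap\cC}(p(A)-\epsilon(A))$, and define
\[
c(P)=\omega(P)+\begin{cases}2-\epsilon(P)&\text{if $P$ is marked,}\\ 1&\text{if $P$ is bound or good,}\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{l:count}
One has $\omega(\cC)+\xi(\cC)+2\pi(\cC)\ge c(\cC)$. Moreover, $c(P)\ge1$ if $P$ is a top, and $c(P)\ge2$ otherwise.
\end{lem}

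\begin{proof}
A marked layer $A$ has a witness $B$ with $w(B,A)=\epsilon(A)$. So by \eqref{eq:cut}
\[
2(p(A)-\epsilon(A))\ge2-\epsilon(A)+\sum_{\substack{B\prec A\\ \text{not a witness}}}w(B,A)+\sum_{P\succ A}w(A,P).
\]
Add these inequalities over $A\in\cA\cap\cC$. By \eqref{eq:eta} the first sums give at least $\eta(\cC)$. The second sums give at least the number of bound layers in $\cC$. This proves the first assertion.

A marked layer has $\omega\ge\epsilon$. By Lemma \ref{l:free}(4), a free layer which is not good has $\omega\ge2$. For the remaining layers $c=\omega+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:cut} and \ref{l:count}, each cluster $\cC$ has a subset $\cS_\cC$ such that $2(\sigma_\cC(\cS_\cC)+\xi(\cS_\cC)+\pi(\cC))\ge2\#\cC-1$. The left hand side is even, hence
\begin{equation}\label{eq:cl}
\sigma_\cC(\cS_\cC)+\xi(\cS_\cC)+\pi(\cC)\ge\#\cC .
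\end{equation}
Let $\cS$ be the union of the sets $\cS_\cC$, and $x=\Sigma\cS$. Summing \eqref{eq:cl}, and using Propositions \ref{p:budget} and \ref{p:sec}, we get $\#\cL-\sigma(\cS)\le h^0(\cO_x)+p_f-1$. By Lemma \ref{l:up},
\[
\Path(\Gamma)\le-3\chi(x)+h^0(\cO_x)+p_f-1=h^1(\cO_x)-2\chi(x)+p_f-1 .
\]
Here $h^1(\cO_x)\le p_g\X$ and $-\chi(x)\le p_a-1$, also when $x=0$. This proves the first inequality. The other two follow from \eqref{eq:chain}.
\end{proof}

\section{The case of Kodaira graphs}

\begin{proof}[Proof of Theorem \ref{t:kod}]
Let $\cZ$ consist of the root and of the layers not orthogonal to it. It is contained in the cluster $\cC_1$ of the root.

Take $P\in\cZ$ with parent $Q$. There are vertices $v\in|P|$ with $Z_1E_v<0$. By Lemma \ref{l:root} and the assumption, $(Z_1)_v=1$ at each of them. Hence all the layers $\preceq P$ have coefficient $1$ there. A marked layer $A$ satisfies $2A\le Z_1$, so none of these layers is marked. Thus $G_Q=Z_1-Q$ vanishes at $v$, and $P$ is good. By Proposition \ref{p:sec},
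\begin{equation}\label{eq:secZ}
h^0(\cO_{\Sigma\cS})\ge\#(\cS\cap\cZ)\qquad\text{for every }\cS\subset\cL .
\end{equation}
Moreover, $QE_v\le Z_1E_v$ at all the vertices $v$ as above. Hence $\omega(P)=w(Q,P)\ge w(Z_1,P)$, and $c(P)+1\ge w(Z_1,P)+2$.

In $\cC_1$ we apply the last statement of Lemma \ref{l:cut}, taking for $\zeta$ the sum of $\xi$ and the characteristic function of $\cZ$. Note that $\zeta(Z_1)=2$. By Lemma \ref{l:count} and \eqref{eq:cut} we obtain $\cS_1\subset\cC_1$ with
\begin{align*}
2\big(\sigma_{\cC_1}(\cS_1)+\zeta(\cS_1)+\pi(\cC_1)\big)&\ge\nu(Z_1)+c(\cC_1)+\#\cZ\\
&\ge\nu(Z_1)+\sum_{P\ne Z_1}w(Z_1,P)+2\#\cC_1\\
&=2(p_f-1)+2\#\cC_1 .
\end{align*}
In the other clusters we keep \eqref{eq:cl}. Let $\cS$ be the union of the chosen sets and $x=\Sigma\cS$. By Proposition \ref{p:budget} the term $p_f-1$ now cancels. Proposition \ref{p:sec} and \eqref{eq:secZ} give
\[
\#\cL-\sigma(\cS)\le\xi(\cS)+\#(\cS\cap\cZ)\le2h^0(\cO_x).
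\]
By Lemma \ref{l:up}, $\Path(\Gamma)\le2h^1(\cO_x)-\chi(x)\le2p_g\X+p_a-1$.
\end{proof}

\section{The graphs $\Gamma_{a,b}$}\label{s:ex}

In this section we prove Theorem \ref{t:ex}.

Consider a leg $F_1,\dots,F_r$ with $F_k^2\le-2$ and continued fraction $m/\mu$, attached by $F_1$ to a curve $E_v$. Let $z(n)$ be the smallest effective cycle on the leg such that $nE_v+z(n)$ is anti-nef on the leg. Its $F_1$-coefficient is $\lceil n\mu/m\rceil$, see \cite[\S6]{TW}.

Laufer's algorithm leads from $(n+1)E_v+z(n)$ to $(n+1)E_v+z(n+1)$ by adding $F_1,F_2,\dots$ as long as the product is positive. All these steps have product $1$. Alternating them with the steps at $E_v$, we get the \emph{standard path}.

\vspace{2mm}
\noindent {\bf I. \ The invariants $p_f$, $p_a$ and $\zmi^2$.} \
Contract $E_3$, $E_2$ and $E_1$; this does not change these invariants. The curve $E_0$ becomes a rational curve $C$ with one ordinary cusp, $C^2=-1$ and $\chi(C)=0$. The two legs meet it at distinct smooth points $o_1$ and $o_2$. The intersection form is negative definite and unimodular, because $ab(1-\alpha/a-\beta/b)=1$.

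Let $y$ be a cycle with $C$-coefficient $n$, and with coefficients $s$ and $t$ at the first curves of the two legs. Put
\[
j(y)=as-\alpha n,\qquad i(y)=bt-\beta n .
\]
If $yC=0$, that is, if $s+t=n$, then $n=i(y)a+j(y)b$. For fixed $n$ this is a bijection between the integral solutions of $s+t=n$ and those of $ia+jb=n$.

Let $x(n)$ be the sum of $nC$ and the cycles $z(n)$ of the two legs, and
\[
d(n)=-x(n)C=n-\lceil n\alpha/a\rceil-\lceil n\beta/b\rceil\ge-1 .
\]
By the above bijection, $d(n)+1$ is the number of representations $n=ia+jb$ with $i,j\ge0$. Hence for $n\geq 0$:

-- \ $d(n)=-1$ exactly at the $\delta$ gaps of the semigroup $\langle a,b\rangle$, all of which are $<ab$;

-- \ $d(n)=0$ exactly at the $ab$ integers $ia+jb$ with $0\le i<b$, $0\le j<a$;

-- \ $d(n)\le0$ whenever $n<ab$.

Along the standard path $\chi(x(n+1))-\chi(x(n))=d(n)$. Thus $\zmi=x(a)$, $p_f=a$ and $\chi(x(ab))=-\delta$. Take the minimum of the standard path with any $l>0$. The steps on the legs do not decrease $\chi$, and the step from $nC$ to $(n+1)C$ changes it by at least $d(n)$. Hence $\chi(l)\ge-\delta$, and $p_a=\delta+1$.

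Let $F_1,\dots,F_r$ be the first leg, and $a_k$ the determinant of $F_{k+1},\dots,F_r$. So $a_r=1$, and $a_k>1$ for $k<r$. The cycle $aC+\sum a_kF_k$ is orthogonal to every $F_k$. Hence
\begin{equation}\label{eq:j}
j(y)=-\sum_k a_k\,yF_k .
\end{equation}
The same formula holds for $i(y)$ on the second leg.

For $y=\zmi$ we have $yC=0$ and $(i,j)=(1,0)$. So $\zmi$ has intersection $-1$ with the last curve $F'$ of the second leg, and $0$ with all other curves. Thus its $F'$-coefficient is $-\zmi^2$. Solving the linear equations on the second leg shows that this coefficient is $(a+\beta')/b$, where $\beta'<b$ is the determinant of the leg without $F'$. It is smaller than $2$, so $\zmi^2=-1$.

\vspace{2mm}
\noindent {\bf II. \ An upper bound for $p_g$.} \
Fix any analytic structure. Let $\lambda,\lambda'\in\pic^0(C)\cong\C$ be the classes of $\cO_C(-x(a))$ and $\cO_C(-x(b))$. The bundle $\cO_C(-y)$ depends only on $(n,s,t)$. Hence for $yC=0$ its class is $i(y)\lambda+j(y)\lambda'$. For $y=bx(a)-ax(b)$ it is $\cO_C(o_1-o_2)$, which is not trivial. Therefore $(\lambda,\lambda')\ne(0,0)$.

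In the exact sequences along the standard path, the steps on the legs give $\cO_{\mathbb P^1}(-1)$. Thus
\[
p_g\le\sum_{n\ge0}h^1(\cO_C(-x(n)))=\delta+\#\{(i,j):\ 0\le i<b,\ 0\le j<a,\ i\lambda+j\lambda'=0\}.
\]
If $\lambda=0$, then $j=0$ in the last set. If $\lambda\ne0$, then $j$ determines $i$. So
\begin{equation}\label{eq:pg}
p_g\le\delta+b\ \text{ always},\qquad p_g\le\delta+a\ \text{ if }\lambda\ne0 .
\end{equation}

Assume that the structure is Gorenstein, and set $y=Z_K-C$. Then $\cO_C(-y)\cong\omega_C$ is trivial. Let $E$ be the reduced exceptional curve. By adjunction, $(Z_K-E)F_k$ is $1$ for $k=r$ and $0$ otherwise. By \eqref{eq:j}, $j(Z_K-E)=-1$, so $j(y)=a-1$. In the same way $i(y)=b-1$. Hence $(b-1)\lambda+(a-1)\lambda'=0$. This forces $\lambda\ne0$, and $p_g\le\delta+a$.

\vspace{2mm}
\noindent {\bf III. \ A lower bound for $\Path$.} \
We return to the good resolution. The next lemma is in the spirit of the reduction theorem of \cite{LN}.

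\begin{lem}\label{l:lag}
Consider a leg of type $m/\mu$ attached to $E_v$. Let $\gamma$ be a path from $0$ to a cycle with $E_v$-coefficient $M$, which equals $z(M)$ on the leg. Let $s_n$ be the $F_1$-coefficient at the moment when the $E_v$-coefficient passes from $n$ to $n+1$. Then the total descent of $\gamma$ on the leg is at least $\sum_{n<M}(\lceil n\mu/m\rceil-s_n)_+$.
\end{lem}

\begin{proof}
Forget all the curves except $E_v$ and the leg. Run the standard path $\gamma_0$ together with $\gamma$, so that their steps at $E_v$ are simultaneous. Let $\gamma'$ be their minimum.

A step of $\gamma'$ on the leg comes from a step of $\gamma$ or of $\gamma_0$, and its product is at most the product of that step. So the sum of $(\text{product}-1)$ over the steps of $\gamma'$ on the leg is at most the descent of $\gamma$ there.

Taken over all the steps, this sum is the same for $\gamma'$ and $\gamma_0$, namely $-\chi$ of the common endpoint. The steps of $\gamma_0$ on the leg contribute $0$. At the step $n\to n+1$ of $E_v$, the product of $\gamma'$ is smaller than that of $\gamma_0$ by $(\lceil n\mu/m\rceil-s_n)_+$. The lemma follows.
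\end{proof}

Regard $E_1$ and $E_2$ as legs attached to $E_3$. Let $\gamma$ be any path from $0$ to the cycle with $E_0$-coefficient $2ab$, $E_3$-coefficient $12ab$, and the corresponding cycles $z(\cdot)$ on the four legs. Denote by $n$ and $k$ the current coefficients of $E_0$ and $E_3$. By Lemma \ref{l:lag}, $S(\gamma)$ is at least the sum of $(\rho-1)_+$ over the steps at $E_0$ and $E_3$, where
\[
\rho=k-6n-d(n)\ \text{ at }E_0,\qquad \rho=n-k+\lceil k/2\rceil+\lceil k/3\rceil\ \text{ at }E_3 .
\]

Let $m\geq 0$ be one of the $\delta+ab$ integers with $d(m)\le0$; they are all smaller than $2ab$. If $n$ passes from $m$ to $m+1$ when $k\ge6m+2$, then $\rho\ge2$ at this step. Otherwise $k$ passes from $6m+1$ to $6m+2$ when $n\ge m+1$, and at that step $\rho=n-m+1\ge2$. Different values of $m$ give different steps. Hence $\Path(\Gamma_{a,b})\ge\delta+ab$.

Finally, take a structure with $\zma=\zmi$. We have $2(p_a-1)+(p_f-1)=(a-1)b$. So Theorem \ref{t:main} and \eqref{eq:pg} give
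\[
\delta+ab\le\Path(\Gamma_{a,b})\le p_g+(a-1)b\le\delta+ab .
\]
Therefore $\Path(\Gamma_{a,b})=\delta+ab$ and $\MAX(\Gamma_{a,b})=\delta+b$. This completes the proof of Theorem \ref{t:ex}.

\end{document}
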